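# Keller–Segel–Dean–Kawasaki Dynamics to All Orders: Expansions, Correlations and Weak Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian particles on the two-dimensional torus with a singular mean-field Coulomb interaction of arbitrary sign and strength, up to any time before the Keller–Segel equation blows up. We prove that the finite-dimensional laws of the fluctuation field have a complete asymptotic expansion in $N^{-1/2}$, and that the $m$-particle correlation function is $O(N^{1-m})$ in total variation for every $m$. We then show that the regularised Dean–Kawasaki equation, with its non-linear square-root noise, recovers these laws to arbitrary order. More precisely, for every $n$, a linear combination of expectations computed at finitely many interaction cut-offs has weak error $O(N^{-n})$. The weights are universal, and the number of Fourier modes may be an arbitrarily small power of $N$.

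## 1 Introduction

This paper asks how accurately the Keller–Segel–Dean–Kawasaki equation
$$(\partial_t-\Delta)\nu=-\nabla\cdot(\nu\,K*\nu)-\sqrt{2/N}\,\nabla\cdot(\sqrt\nu\,\boldsymbol\xi),\qquad K:=\chi\nabla G,\tag{1.1}$$
describes the particles that it is meant to model. Here $G$ is the Green's function of $-\Delta$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $\chi\in\mathbb R$ is the sensitivity and $\boldsymbol\xi$ is a vector-valued space-time white noise. The particles solve
$$dX^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i=1,\dots,N,\tag{1.2}$$
and start independently from a smooth probability density $\rho_0>0$. Their mean-field equation is the Keller–Segel equation
$$(\partial_t-\Delta)\rho_{\det}=-\nabla\cdot(\rho_{\det}\,K*\rho_{\det}),\qquad\rho_{\det}|_{t=0}=\rho_0.\tag{1.3}$$
We fix any $T$ smaller than its maximal time of existence.

Formally, the empirical measure $\mu^N$ of (1.2) solves (1.1) [Dea96, Kaw94]. For smooth interactions, empirical measures are the only solutions [KLR20], so a continuum model has to be regularised. Such a model is useful if it predicts the law of the fluctuations better than the Gaussian limit does. For independent particles and for smooth interactions, this holds to arbitrary order by Cornalba and Fischer [CF23] and Cornalba, Fischer, Ingmanns and Raithel [CFIR26]. See also [DKP24, DJP26].

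The force $K$ is neither square integrable nor divergence free. Martini and Mayorcas [MM24] single out the approximation problem for such forces as open. They replace $\sqrt\nu$ by $\sqrt{\rho_{\det}}$, prove small-noise limit theorems for the resulting equation, and expect it to match the particles to first order. Existence and large deviations for non-linear noise were later studied in [JSW26, Ji26]. Here we compare the non-linear equation with the particles themselves, at every order in $N^{-1/2}$.

### 1.1 Main Results

Let $\psi$ be a radial Schwartz function with $\hat\psi=1$ on $B(0,1/2)$ and $\operatorname{supp}\hat\psi\subset B(0,1)$. Let $\psi_\ell$ be the periodisation of $\ell^{-2}\psi(\cdot/\ell)$, and put $K_\ell:=\psi_\ell*K$ and $K_0:=K$.

Attractive particles collide [FJ17], so we construct (1.2) by regularisation. Let $\mu^{N,\ell}$ be the empirical measure of the system with force $K_\ell$. For fixed $N$ these processes are tight, and **$\mu^N$ denotes any limit point in law as $\ell\to0$**. It comes from a weak solution of (1.2) up to a time that exceeds $T$ with probability $1-O(e^{-cN})$, see Remark 3.4.

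Fix times $t_1,\dots,t_J\in(0,T]$ and smooth functions $g_1,\dots,g_J$, and set
$$Y^N:=\big(\sqrt N\,\langle\mu^N_{t_j}-\rho_{\det}(t_j),g_j\rangle\big)_{j\le J}.$$
Let $\mathcal F$ be the class of smooth $F:\mathbb R^J\to\mathbb R$ such that, for some $d$, $F$ and each of its derivatives are $O((1+|y|)^d)$. All results hold for every $\chi\in\mathbb R$.

**Sketch of Theorem 4.4 (Expansion).** *There are a centred Gaussian vector $Z$ and polynomials $p_0=1,p_1,p_2,\dots$ such that, for all $F\in\mathcal F$ and $n\ge0$,*
$$\mathbb EF(Y^N)=\sum_{k=0}^nN^{-k/2}\,\mathbb E\big[(p_k(-i\nabla)F)(Z)\big]+O(N^{-(n+1)/2}).$$

*Sketch of Proof.* We solve the backward Kolmogorov equation to any order by $U$-statistics. Since their kernels are symmetric, $K$ only multiplies differences of gradients. A bound on the density of the particles controls the remainder. For the full proof see Section 4. ∎

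The mean-field limit is studied in [FJ17, BJW23, CRS25]. Central limit theorems are known for point vortices [WZZ23] and for repulsive Coulomb and Riesz interactions [CN25, DGR26a, WZ26]. We know of no published expansion beyond the Gaussian term for the dynamics (1.2).

**Sketch of Theorem 4.5 (Correlations).** *The law of any $m$ particles has a complete expansion in $1/N$ in total variation. The $m$-particle correlation function satisfies $\|G_{N,m}(t)\|_{TV}\lesssim N^{1-m}$ for $t\le T$.*

*Proof.* See Subsection 4.4. ∎

This is the scaling predicted by the BBGKY hierarchy. It is known for smooth or bounded forces [Due21, HR23]. Duerinckx and Jabin [DJ25] obtain $O(N^{-m/2})$ for short times and a class of square-integrable forces, and leave open whether better bounds hold for singular interactions. For the attractive gas in equilibrium, expansions of the marginals are announced in [DGR26b].

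Our regularisation of (1.1) has two length scales. With $\Pi:=\psi_\delta*$ and a cylindrical Wiener process $W$, let
$$d\nu=\big[\Delta\nu-\Pi\nabla\cdot(\nu\,K_\ell*\nu)\big]dt-\sqrt{2/N}\;\Pi\nabla\cdot(\sqrt\nu\,dW),\qquad\nu_0=\Pi\mu^N_0.\tag{1.4}$$
This is an SDE for $O(\delta^{-2})$ Fourier modes, with locally Lipschitz coefficients while $\nu>0$. We freeze it at the first time $\sigma$ at which $\|\nu-\rho_{\det}\|_\infty\ge\frac12\min_{[0,T]\times\mathbb T^2}\rho_{\det}$. Define $Y^{N,\ell,\delta}$ like $Y^N$, with $\nu$ in place of $\mu^N$.

**Sketch of Theorem 6.4 (Weak error).** *Let $0<a<b<1/2$, $\ell=N^{-a}$ and $\delta=N^{-b}$. For every $n$ there are weights $c_0,\dots,c_I$, depending only on $n$ and $a$, such that for all $F\in\mathcal F$,*
$$\mathbb EF(Y^N)=\sum_{i=0}^Ic_i\,\mathbb EF(Y^{N,2^i\ell,\delta})+O(N^{-n}).$$

*Sketch of Proof.* Equation (1.4) has the same expansion as the particles with force $K_\ell$. Each coefficient of this expansion has in turn an expansion in the functions $\ell^j(\log\ell)^r$, whose constant term is the coefficient for $K$. The weights remove the other terms. For the full proof see Sections 5 and 6. ∎

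### 1.2 Discussion of Relative Scalings

We work in the regime $N^{-1/2}\ll\delta\ll\ell\ll1$. The first inequality keeps $\nu$ positive. The second ensures that the noise resolves every scale on which the particles interact.

For a smooth force, replacing $K$ by $K_\ell$ costs less than any power of $\ell$. The Coulomb force acts on all scales, and $\ell$ cannot be taken below $N^{-1/2}$. This is why we extrapolate in $\ell$, as Talay and Tubaro [TT90] do in the time step. The weights have both signs, and we do not claim that a single equation (1.4) is accurate to arbitrary order.

**Structure of the Paper.** Section 2 treats the deterministic equation, and Section 3 gives the a priori bound for the particles. Section 4 proves the expansion and the correlation estimates. Section 5 analyses the dependence on $\ell$, and Section 6 treats (1.4). Appendix A contains two elementary lemmas.

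### 1.3 Notations and Conventions

We put $\varepsilon:=N^{-1/2}$ and take $N$ large. Constants in $\lesssim$ may depend on the data and on fixed orders and exponents. They never depend on $N$, $\ell$, $\delta$, $t$ or the Fourier variable $\theta\in\mathbb R^J$. A quantity is *negligible* if it is $O(N^{-M})$ for every $M$. We write $H^{s,q}$ for the Bessel potential spaces.

Differentiating $\hat\psi(\lambda k)$ in $\lambda$ gives
$$K_\ell=\int_\ell^1\kappa_\lambda\,d\lambda,\tag{1.5}$$
where $\kappa_\lambda$ is the periodisation of $\lambda^{-2}\kappa(\cdot/\lambda)$ and $\kappa$ is the gradient of a radial Schwartz function. Hence
$$|K_\ell(x)|\lesssim|x|^{-1},\qquad|K-K_\ell|(x)\lesssim|x|^{-1}(1+|x|/\ell)^{-3},\qquad\|K_\ell\|_{C^j}\lesssim\ell^{-1-j}.\tag{1.6}$$
We set
$$S[g](x,y):=K_\ell(x-y)\cdot(\nabla g(x)-\nabla g(y)),\qquad\text{so that}\quad\|S[g]\|_\infty\lesssim\|\nabla^2g\|_\infty.$$
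The drift of $\langle\mu^{N,\ell},g\rangle$ is $\langle\mu^{N,\ell},\Delta g\rangle+\frac12\langle(\mu^{N,\ell})^{\otimes2},S[g]\rangle$. It is bounded uniformly in $\ell$, which gives the tightness used above.

## 2 Analysis of the Deterministic Equation

In this section we collect estimates that are uniform in the cut-off. By [MM24, Sec. 2], $\rho_{\det}$ is smooth and positive on $[0,T]\times\mathbb T^2$. Let $\rho^\ell$ solve (1.3) with $K_\ell$ in place of $K$.

**Lemma 2.1.** *There is $\ell_0>0$ such that, for $\ell\le\ell_0$, $\rho^\ell$ exists on $[0,T]$ and is uniformly positive. Moreover $\|\rho^\ell-\rho_{\det}\|_{C^j([0,T]\times\mathbb T^2)}\lesssim\ell^M$ for all $j$ and $M$.*

*Proof.* The difference $h=\rho^\ell-\rho_{\det}$ solves
$$(\partial_t-\Delta)h=-\nabla\cdot\big(hK_\ell*\rho^\ell+\rho_{\det}K_\ell*h+\rho_{\det}(K_\ell-K)*\rho_{\det}\big).$$
The last term is $O(\ell^M)$ in every $C^j$, and $\|K_\ell\|_{L^1}\lesssim1$. The singular Gronwall lemma gives $\|h\|_\infty\lesssim\ell^M$ as long as $\|h\|_\infty\le1$, hence on $[0,T]$ for small $\ell$. Given this bound, the same argument is linear in $\|h\|_{C^j}$. Time derivatives follow from the equation. ∎

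From now on $\ell\le\ell_0$, and **we write $\rho$ for $\rho^\ell$**. Put $v:=K_\ell*\rho$. The adjoint of the linearised equation is generated by $A:=\Delta+B$, where
$$Bg(x):=\int S[g](x,y)\rho(y)\,dy=v\cdot\nabla g(x)-\int K_\ell(x-y)\cdot\nabla g(y)\,\rho(y)\,dy.$$
On $(\mathbb T^2)^m$ we use the same letters for $\sum_aA_a$ and $\sum_aB_a$, where the subscript indicates the variable acted on. The backward propagator of $A$ is the Dyson series $\Gamma=\sum_{j\ge0}\Gamma^{(j)}$, where
$$\Gamma^{(j)}_{s,t}:=\int_{s<r_1<\dots<r_j<t}e^{(r_1-s)\Delta}B_{r_1}e^{(r_2-r_1)\Delta}\cdots B_{r_j}e^{(t-r_j)\Delta}\,dr.\tag{2.1}$$
The propagator $\Gamma$ on $(\mathbb T^2)^m$ is the $m$-th tensor power of the one on $\mathbb T^2$.

**Lemma 2.2.** *Let $z\in\mathbb R$, $L,M\ge0$ and $1<q<\infty$. Then*
$$\|\Gamma^{(j)}_{s,t}\|_{H^{z,q}\to H^{z+L,q}}\le\frac{C^{j+1}}{(j/2)!}\,(t-s)^{(j-L)/2}.\tag{2.2}$$
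*The difference between the operators for $\ell$ and for $0$ obeys the same bound with an extra factor $\ell^{M+1}(t-s)^{-M/2}$.*

*In particular, for every $L\in\mathbb N$ there is $j_0$, depending only on $L$, such that the kernel of $\Gamma^{\ge j_0}:=\sum_{j\ge j_0}\Gamma^{(j)}$ on $\mathbb T^2$ is $C^L$ on $\{s\le t\}\times\mathbb T^2\times\mathbb T^2$. In that norm it differs from its value at $\ell=0$ by $O(\ell^L)$.*

*Proof.* The operator $B$ is uniformly bounded from $H^{z+1,q}$ to $H^{z,q}$, so $Be^{r\Delta}$ has norm $O(r^{-1/2})$ on each of these spaces. The longest heat factor in (2.1) gains $L$ derivatives at the cost $((t-s)/(j+1))^{-L/2}$. Integrating over the simplex gives (2.2).

We have $\|K-K_\ell\|_{L^1}\lesssim\ell$, and $K-K_\ell$ has no frequencies below $1/(2\ell)$. With Lemma 2.1, this shows that $B^\ell-B^0$ has norm $O(\ell^{M+1})$ from $H^{z+1+M,q}$ to $H^{z,q}$. Telescoping gives the second claim.

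The last claim follows from Sobolev embedding and the identities
$$\partial_s\Gamma^{\ge j}=-\Delta\Gamma^{\ge j}-B_s\Gamma^{\ge j-1},\qquad\partial_t\Gamma^{\ge j}=\Gamma^{\ge j}\Delta+\Gamma^{\ge j-1}B_t.\qquad∎$$

For $\theta\in\mathbb R^J$ we define
$$\phi^j_t:=\Gamma_{t,t_j}g_j,\qquad\phi_t:=\sum_{j:\,t_j>t}\theta_j\phi^j_t,\qquad\Sigma^\ell(\theta):=\operatorname{Var}_{\rho_0}(\phi_0)+2\int_0^T\langle\rho_t,|\nabla\phi_t|^2\rangle\,dt.$$
As in Lemma 2.1, the $\phi^j$ are uniformly smooth and differ from their values at $\ell=0$ by $O(\ell^M)$ for every $M$, together with all derivatives. We let $Z$ be the Gaussian vector with $\mathbb Ee^{i\theta\cdot Z}=e^{-\Sigma^0(\theta)/2}$.

## 3 A Priori Bounds for the Particle System

In this section we compare the law of the particles with $\rho_t^{\otimes N}$, as long as no small ball contains too many of them. Let $\ell>0$. We write $X$ for the regularised system, $\mathcal L$ for its generator, and $\mu_x$ for the empirical measure of a configuration $x$.

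For a kernel $f(x_1,\dots,x_m)$, let $E_af$ be its integral against $\rho_t(x_a)\,dx_a$, and put $Pf:=\prod_a(1-E_a)f$. We call $f$ *centred* if $Pf=f$.

### 3.1 The Short-Range Energy

Following the modulated free energy method of Bresch, Jabin and Wang [BJW23], we put the short-range part of the interaction into the reference measure. For $\ell\le r\le1$ let $w:=\chi(\psi_\ell-\psi_r)*G$, so that $K_\ell=\nabla w+K_r$. The decomposition behind (1.5) gives
$$|w(x)|\le w_r(x):=C_0\big(\log_+(r/|x|)+(1+|x|/r)^{-3}\big).$$
Let $\tilde w:=P[w(x-y)]$ and $H:=\frac1{2N}\sum_{i\ne j}\tilde w(x_i,x_j)$.

Fix $\alpha\in(0,1/2)$ with $36\alpha C_0\le1$. Choose $R>0$ and finitely many smooth $\beta_i:\mathbb T^2\to[0,1]$ such that $\langle\rho_t,\beta_i\rangle\le\alpha/4$ for all $t$ and $\ell$, and such that on every ball of radius $2R$ some $\beta_i$ equals $1$. Set
$$D_\alpha:=\{x:\langle\mu_x,\beta_i\rangle<\alpha\text{ for all }i\},\qquad\tau:=\inf\{t:X_t\notin D_\alpha\}.$$
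For the uniform background, a bound like the next one is proved in [DGR26b].

**Lemma 3.1.** *There is $r>0$ such that $\int_{D_{2\alpha}}e^{9|H|}\,d\rho_t^{\otimes N}\lesssim1$ for all $\ell\le r\wedge\ell_0$.*

*Proof.* Since $\int w_r^d\le r^2C^dd!$, Lemma A.1(b) gives
$$\int|H|^k\,d\rho^{\otimes N}\le\big(C_1k(r+\sqrt{k/N})\big)^k\qquad\text{for even }k\le N,$$
with $C_1$ independent of $r$. Fix $\gamma\in(0,1)$ with $2eC_1\sqrt\gamma\le1/18$, and let $r\le\sqrt\gamma$. Markov's inequality with the largest even $k\le\min(18s,\gamma N)$ yields
$$\rho^{\otimes N}(|H|>s)\le e^2e^{-\min(18s,\gamma N)}.$$
Thus the set $\{|H|\le\gamma N/18\}$ contributes $O(1)$, and its complement has probability $O(e^{-\gamma N})$. By the Cauchy–Schwarz inequality it remains to show that $\int_{D_{2\alpha}}e^{18|H|}d\rho^{\otimes N}\le e^{\gamma N}$ for small $r$.

We have $|H|\le N^{-1}\sum_{j<i}w_r(x_i-x_j)+CNr^2$. We integrate over $x_N,x_{N-1},\dots$ in turn, retaining only the constraint that the remaining points put at most $2\alpha N$ points in any ball of radius $2R$.

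Cover $\mathbb T^2$ by $O(R^{-2})$ balls $\mathcal B$ of radius $R$, and let $x\in\mathcal B$. The points outside $2\mathcal B$ contribute at most $18w_r(R)$ to the exponent. For the others, convexity gives
$$\exp\Big(\frac{18}N\sum_{x_j\in2\mathcal B}w_r(x-x_j)\Big)-1\le\frac1{2\alpha N}\sum_{x_j\in2\mathcal B}\big(e^{36\alpha w_r(x-x_j)}-1\big).$$
The right-hand side has integral $O(r^2)$ by the choice of $\alpha$. Each integration therefore costs a factor at most $e^{18w_r(R)}(1+Cr^2R^{-2})$, which tends to $1$ as $r\to0$. ∎

We fix this $r$ and assume $\ell_0\le r$.

### 3.2 The Density Bound

**Proposition 3.2.** *There is an even integer $q_*$ such that, for all $t\le T$ and $\Psi\ge0$,*
$$\mathbb E\big[\mathbf 1_{\tau>t}\Psi(X_t)\big]\lesssim\|\Psi\|_{L^{q_*}(\rho_t^{\otimes N})}.$$

*Proof.* Let $Q:=e^H\rho^{\otimes N}$ and $u:=v-\nabla\log\rho$, so that $\partial_t\rho+\nabla\cdot(\rho u)=0$. The drift of particle $i$ equals $\nabla_i\log Q+u(x_i)+z_i$, where
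$$z_i:=\frac1N\sum_{j\ne i}\big(K_r(x_i-x_j)-K_r*\rho(x_i)\big)-\frac1Nv(x_i).$$
Moreover $\partial_tQ+\sum_i\nabla_i\cdot(u(x_i)Q)=VQ$, where
$$V:=\frac1{2N}\sum_{i\ne j}\omega(x_i,x_j),\qquad\omega:=(\partial_t+u(x)\cdot\nabla_x+u(y)\cdot\nabla_y)\tilde w.$$
The kernel $\omega$ is centred by the continuity equation. It is uniformly bounded, because its only singular part is $(u(x)-u(y))\cdot\nabla w(x-y)$.

Put $\mathcal E:=|V|+\sum_i|z_i|^2$. For some $c\in(0,1]$ we have
$$\int e^{2c\mathcal E}\,d\rho^{\otimes N}\lesssim1.\tag{3.1}$$
For $V$, this follows from Lemma A.1(b) for moments of order $k\le N$, and from $|V|\lesssim N$ for $k>N$. For $z$, use Hoeffding's inequality and the bound $e^{\lambda\sum_i|z_i|^2}\le N^{-1}\sum_ie^{\lambda N|z_i|^2}$.

Choose a smooth $\Lambda\ge0$, depending on $N$ and $\ell$, that vanishes on $D_\alpha$ and exceeds $9|H|+\mathcal E$ outside $D_{2\alpha}$ for all $t\le T$. Let $f_t$ be the density of $X_t$ weighted by $\exp(-\Lambda(X_0)-\int_0^t\Lambda(X_s)ds)$. It is smooth and positive, and it dominates the law of $X_t$ on $\{\tau>t\}$. The function $h:=f/Q$ solves
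$$\partial_t(Qh)=\nabla\cdot(Q\nabla h)-\nabla\cdot\big(Qh(u+z)\big)-\Lambda Qh.$$

As in Gross's proof of hypercontractivity [Gro75], we use a time-dependent exponent $p=p(t)\in(1,4]$. Let $M(t):=\int h^p\,dQ$. Integration by parts gives
$$M'=p'\!\int h^p\log h\,dQ-p(p-1)\!\int h^{p-2}\big(|\nabla h|^2-h\,z\cdot\nabla h\big)dQ-\int\big((p-1)V+p\Lambda\big)h^p\,dQ.$$
By Young's inequality,
$$M'\le\frac{p'}p\int h^p\log h^p\,dQ+\int\big((p-1)\mathcal E-\Lambda\big)h^p\,dQ.\tag{3.2}$$

Take $p(0)=1+c$ and $p'=-p(p-1)/c$, so that $1<p(T)\le p\le1+c$. Then $(p-1)\mathcal E-\Lambda\le\frac{p-1}c(c\mathcal E-\Lambda)$. For $g:=h^p/M$, the entropy inequality reads
$$\int(c\mathcal E-\Lambda)g\,dQ\le\int g\log g\,dQ+\log\int e^{c\mathcal E-\Lambda}\,dQ.$$
The last term is bounded above by (3.1), Lemma 3.1 and the choice of $\Lambda$. The entropies cancel in (3.2), and we obtain $(\log M)'\le\frac{p-1}c(C-\log M)$. Also $M(0)=\int e^{-cH-(1+c)\Lambda}d\rho_0^{\otimes N}\lesssim1$. Hence $M\lesssim1$ on $[0,T]$.

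Finally, apply Hölder's inequality to $\int_{D_\alpha}\Psi h\,dQ$ and use Lemma 3.1 once more. This gives the claim for any even $q_*\ge2p(T)/(p(T)-1)$. ∎

**Corollary 3.3.** *We have $\mathbb P(\tau\le T)\lesssim e^{-cN}$ for some $c>0$. Let $U_t=\varpi_tu_t(X_t)$ be a continuous process, where $u$ is smooth in $x$ and piecewise $C^1$ in $t$, and $\varpi$ is adapted, of modulus one, and constant between the times $t_j$. Then*
$$|\mathbb EU_T-\mathbb EU_0|\lesssim\int_0^T\|(\partial_t+\mathcal L)u\|_{L^{q_*}(\rho_t^{\otimes N})}dt+e^{-cN}\Big(\|u_T\|_\infty+\|u_0\|_{L^2(\rho_0^{\otimes N})}+\int_0^T\|u_t\|_{C^1}dt\Big).$$

*Proof.* Let $\vartheta$ be a smooth $[0,1]$-valued function of the statistics $\langle\mu_x,\beta_i\rangle$ that equals $1$ on $D_{\alpha/2}$ and $0$ outside $D_\alpha$. By Subsection 1.3, $\mathcal L\vartheta$ and $\sum_i|\nabla_i\vartheta|$ are uniformly bounded. They vanish on $D_{\alpha/2}$, whose complement has exponentially small $\rho_t^{\otimes N}$-measure. Since $\vartheta(X_\tau)=0$, Itô's formula gives
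$$\mathbb E[\mathbf 1_{\tau>T}\vartheta U_T]=\mathbb E[\vartheta U_0]+\int_0^T\mathbb E\Big[\mathbf 1_{\tau>t}\,\varpi\big(\vartheta(\partial_t+\mathcal L)u+u\mathcal L\vartheta+2\nabla\vartheta\cdot\nabla u\big)\Big]dt.$$
We bound the integrand by Proposition 3.2. The choice $U=1$ gives $\mathbb E[1-\mathbf 1_{\tau>T}\vartheta(X_T)]\lesssim e^{-cN}$, and both claims follow. ∎

**Remark 3.4.** Fix $N$ and take $p\equiv4$ in (3.2). Since $\mathcal E\lesssim N$, the integral $\int h^4dQ$ is bounded uniformly in $\ell$. So is $\int_{D_\alpha}f^3\le(\int h^4dQ)^{3/4}(\int_{D_\alpha}Q^9)^{1/4}$, by Lemma 3.1. The drifts before time $\tau$ are therefore bounded in $L^{5/4}(dt\otimes\mathbb P)$, and the time spent near collisions is uniformly small. Hence the stopped systems are tight, and their limit points solve (1.2) up to the limiting stopping time.

## 4 Expansion of the Particle System

In this section we construct approximate solutions of the backward Kolmogorov equation and insert them into Corollary 3.3. Hoeffding decompositions of this equation also underlie the duality method of [BDJ24].

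### 4.1 The Generator on Centred Statistics

For a kernel $f$ of order $m$ let
$$\mathcal U_m(f):=\varepsilon^m\sum_{i_1,\dots,i_m\text{ distinct}}f(x_{i_1},\dots,x_{i_m}).$$
This depends only on the symmetrisation of $f$. For a finite sequence $\mathbf f=(f_m)_{m\ge0}$ of symmetric centred kernels, put $\mathcal U(\mathbf f):=\sum_m\mathcal U_m(f_m)$.

Suppose that $f$ is centred in all but its first $r$ variables. Writing $1=(1-E_a)+E_a$ for $a\le r$, and $E_I:=\prod_{a\in I}E_a$, we get
$$\varepsilon^r\mathcal U_m(f)=\sum_{I\subset\{1,\dots,r\}}\varepsilon^{r-|I|}\prod_{j=m-|I|}^{m-1}(1-j\varepsilon^2)\;\mathcal U_{m-|I|}(PE_If).\tag{4.1}$$

Let $\eta_t:=\sqrt N(\mu^{N,\ell}_t-\rho_t)$ and
$$\Theta_t:=i\sum_j\theta_j\langle\eta_{t\wedge t_j},\phi^j_{t\wedge t_j}\rangle-\int_t^T\langle\rho_s,|\nabla\phi_s|^2\rangle\,ds.$$
When we apply $\partial_t+\mathcal L$, the terms with $t_j\le t$ are treated as constants.

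We call an operator on kernels *elementary* if it applies at most one derivative and then does some of the following:

- adds dummy variables, integrates out variables or permutes them;
- multiplies by smooth functions built from $\rho$, $v$ and $\phi$;
- multiplies, at most once, by a component of $K_\ell(x_a-x_b)$ with $a\ne b$.

**Lemma 4.1.** *Let $\mathbf f_t$ be centred for every $t$, and put $\mathcal Df_m:=P(\partial_t+A)f_m$. Then*
$$e^{-\Theta}(\partial_t+\mathcal L)\big(e^\Theta\,\mathcal U(\mathbf f)\big)=\mathcal U\Big(\mathcal D\mathbf f+\sum_{j\ge0}\varepsilon^j\mathcal A_j\mathbf f\Big).\tag{4.2}$$
*The sum is finite. The $\mathcal A_j$ are finite sums of elementary operators, independent of $N$ and polynomial in $\theta$, and $\mathcal A_0$ strictly lowers the order.*

*If $0<\gamma<1$ and $\gamma q<2$, then $\mathcal A_j$ maps symmetric kernels in $C^{2-\gamma}$ to $L^q$. These operators are bounded uniformly in $\ell$ and converge in norm as $\ell\to0$.*

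*Proof.* Let $f$ be symmetric and centred, of order $m$. Put $R_{ab}f:=K_\ell(x_a-x_b)\cdot(\nabla_a-\nabla_b)f$, and let $S_a$ denote $S$ acting in $x_a$. We distinguish whether the particle exerting the force is among $i_1,\dots,i_m$, and use that $K_\ell$ is odd. This gives
$$(\partial_t+\mathcal L)\mathcal U_m(f)=\mathcal U_m\big((\partial_t+\Delta)f\big)+\frac\varepsilon2\sum_a\mathcal U_{m+1}(S_af)+\varepsilon^2\sum_{a<b}\mathcal U_m(R_{ab}f).$$

Let $h_a:=E_a(v(x_a)\cdot\nabla_af)$, which is a centred kernel of order $m-1$. Differentiating $E_af=0$ in time gives $E_a(\partial_t+\Delta)f=-h_a$. So the first term equals
$$\mathcal U_m\big(P(\partial_t+\Delta)f\big)-\varepsilon^{-1}\big(1-(m-1)\varepsilon^2\big)\sum_a\mathcal U_{m-1}(h_a).$$
Integrating $S_af$ over one of its two non-centred variables gives $B_af$, and integrating over both gives $2h_a$. By (4.1) the terms of order $\varepsilon^{-1}$ cancel, and we find
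$$\begin{aligned}(\partial_t+\mathcal L)\mathcal U_m(f)={}&\mathcal U_m(\mathcal Df)+\varepsilon^2\sum_{a<b}\mathcal U_m(R_{ab}f)+\frac\varepsilon2\sum_a\mathcal U_{m+1}(PS_af)\\&-m\varepsilon^2\,\mathcal U_m(PBf)-m\varepsilon\big(1-(m-1)\varepsilon^2\big)\sum_a\mathcal U_{m-1}(h_a).\end{aligned}\tag{4.3}$$
By (4.1) with $r=2$, the terms with $R_{ab}$ are polynomial in $\varepsilon$, and their $\varepsilon^0$ part has order $m-2$.

The exponential produces two more terms. The first is
$$2\nabla\Theta\cdot\nabla\mathcal U_m(f)=2i\varepsilon\sum_a\mathcal U_m\big(\nabla\phi(x_a)\cdot\nabla_af\big).$$
It is covered by (4.1) with $r=1$, and its $\varepsilon^0$ part has order $m-1$.

The second is multiplication by $(\partial_t+\mathcal L)\Theta+\nabla\Theta\cdot\nabla\Theta$. Here $(\partial_t+A)\phi=0$ and $\nabla\Theta\cdot\nabla\Theta=-\langle\rho,|\nabla\phi|^2\rangle-\varepsilon\,\mathcal U_1(P|\nabla\phi|^2)$. By (4.3) with $m=1$, the multiplier is therefore
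$$\varepsilon\Big(\tfrac i2\,\mathcal U_2(PS[\phi])-i\varepsilon\,\mathcal U_1(PB\phi)-i\langle\rho,v\cdot\nabla\phi\rangle-\mathcal U_1(P|\nabla\phi|^2)\Big).$$
For symmetric centred $f$ and $g$ we have
$$\mathcal U_m(f)\,\mathcal U_n(g)=\sum_rr!\binom mr\binom nr\varepsilon^r\,\mathcal U_{m+n-r}(f\otimes_rg),$$
where $f\otimes_rg$ is the pointwise product with $r$ shared variables. Formula (4.1) applies again, which proves (4.2). The operators so obtained are sums of elementary ones.

By symmetry, $(\nabla_a-\nabla_b)f$ vanishes on $\{x_a=x_b\}$. Hence (1.6) gives
$$|R_{ab}f|\lesssim|x_a-x_b|^{-\gamma}\|f\|_{C^{2-\gamma}},$$
and the same bound holds for $S_af$. The differences from $\ell=0$ carry the extra factor $(1+|x_a-x_b|/\ell)^{-3}$. The multiplier $S[\phi]$ is bounded and converges in every $L^q$ with $q<\infty$. This proves the last claim. ∎

### 4.2 Approximate Solutions

For $\ell\in[0,\ell_0]$ we define $\mathbf f^0,\mathbf f^1,\dots$ by
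$$(\mathcal D+\mathcal A_0)\mathbf f^k=-\sum_{j=1}^k\mathcal A_j\mathbf f^{k-j},\qquad\mathbf f^k_T=0\quad\text{for }k\ge1.\tag{4.4}$$
We need two choices of terminal data.

- **Case (F):** $\mathbf f^0_T=1$, so that $\mathbf f^0\equiv1$. Put $s:=\infty$.
- **Case (M):** $\theta=0$, and $\mathbf f^0_T=Pf$ for a smooth symmetric kernel with $\|f\|_\infty\le1$. Put $s:=1$.

In case (F) the $\mathbf f^k$ are polynomials in $\theta$, and the following bounds refer to their coefficients.

**Lemma 4.2.** *For all $\gamma\in(0,1)$ and $q<\infty$, the kernels $\mathbf f^k$ are bounded in $L^s_TC^{2-\gamma}\cap L^\infty_TL^q$, and the $\mathcal A_j\mathbf f^k$ are bounded in $L^s_TL^q$. These bounds are uniform in $\ell$ and $f$, and the kernels converge in these spaces as $\ell\to0$, uniformly in $f$.*

*In case (F) there is $C_k$ such that $\|\mathbf f^k_t\|_{C^j}\lesssim\ell^{-j-C_k}$ for all $j$.*

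*Proof.* The operator $\partial_t+A$ preserves independence of a given variable, and $P$ annihilates functions that are independent of one of their variables. Hence, for centred $g$, the equation $\mathcal Df=g$ is solved by
$$f_t=P\Big(\Gamma_{t,T}f_T-\int_t^T\Gamma_{t,t'}\,g_{t'}\,dt'\Big).\tag{4.5}$$
Since $\mathcal A_0$ lowers the order, (4.4) is solved by finitely many applications of (4.5), starting from the highest order.

By (2.2) and Sobolev embedding, $\|\Gamma_{t,t'}\|_{L^q\to C^{2-\gamma}}$ is bounded by an integrable function of $t'-t$ if $q>2m/\gamma$. So sources that lie in $L^s_TL^q$ for every $q$ give solutions that lie in $L^s_TC^{2-\gamma}$ for every $\gamma$. The same holds for the terminal term. Lemma 4.1 maps such solutions back to such sources. Induction gives the bounds, and the convergence follows from Lemmas 2.2 and 4.1.

Finally, consider the property that, for some $C$, $\|f\|_{C^j}\lesssim\ell^{-j-C}$ for all $j$. Elementary operators preserve it, by (1.6) and Leibniz' rule. So does $\Gamma$, by (2.2) and Sobolev embedding. ∎

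Let $\mathbf f:=\sum_{k\le n}\varepsilon^k\mathbf f^k$ and $U:=e^\Theta\,\mathcal U(\mathbf f)$. For $\ell>0$, Lemma 4.1 gives
$$(\partial_t+\mathcal L)U=\varepsilon^{n+1}e^\Theta\,\mathcal U(\mathbf r),\qquad\mathbf r:=\sum_{k\le n<j+k}\varepsilon^{j+k-n-1}\mathcal A_j\mathbf f^k.\tag{4.6}$$
Since $|e^\Theta|\le1$, Corollary 3.3, Lemma A.1(a) and Lemma 4.2 yield
$$|\mathbb EU_T-\mathbb EU_0|\lesssim\varepsilon^{n+1}(1+|\theta|)^{C_n}.\tag{4.7}$$

### 4.3 Expansion of the Fluctuations

Let $Y^{N,\ell}:=(\langle\eta_{t_j},g_j\rangle)_{j\le J}$.

**Proposition 4.3.** *There are polynomials $p^\ell_k$, of degree bounded in terms of $k$, with $p_0^\ell=1$ and $p^\ell_k\to p^0_k$ as $\ell\to0$, such that for $0<\ell\le\ell_0$,*
$$\mathbb Ee^{i\theta\cdot Y^{N,\ell}}=e^{-\Sigma^\ell(\theta)/2}\sum_{k=0}^n\varepsilon^kp^\ell_k(\theta)+O\big(\varepsilon^{n+1}(1+|\theta|)^{C_n}\big).\tag{4.8}$$
*In case (F), the same expansion holds for $\mathbb EU_0$.*

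*Proof.* In case (F) we have $U_T=e^{i\theta\cdot Y^{N,\ell}}$, so by (4.7) it suffices to expand $\mathbb EU_0$. Let $\bar\phi:=P\phi_0$. For centred $f$, independence of the initial positions gives
$$\mathbb E\big[e^{i\langle\eta_0,\phi_0\rangle}\mathcal U_m(f)\big]=\prod_{j<m}(1-j\varepsilon^2)\;\Big\langle f,\Big(\frac{e^{i\varepsilon\bar\phi}-1}\varepsilon\,\rho_0\Big)^{\otimes m}\Big\rangle\;\langle\rho_0,e^{i\varepsilon\bar\phi}\rangle^{N-m}.$$
If $\varepsilon(1+|\theta|)^3$ is small, we Taylor expand the middle factor and the logarithm of the last one. This gives (4.8). Otherwise (4.8) is trivial after increasing $C_n$, because all terms are polynomially bounded in $\theta$.

Each $p^\ell_k$ is a finite sum of integrals of the kernels $\mathbf f^0_0,\dots,\mathbf f^k_0$ against smooth functions built from $\rho_0$ and $\phi_0$. Its convergence follows from Lemma 4.2. ∎

**Theorem 4.4.** *Let $\chi\in\mathbb R$, let $\rho_0>0$ be a smooth probability density, and let $T$ be smaller than the maximal time of existence of (1.3). Put $p_k:=p^0_k$. Then for all $F\in\mathcal F$ and $n\ge0$, and every choice of the limit points $\mu^N$,*
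$$\Big|\mathbb EF(Y^N)-\sum_{k=0}^nN^{-k/2}\,\mathbb E\big[(p_k(-i\nabla)F)(Z)\big]\Big|\lesssim N^{-(n+1)/2}.$$

*Proof.* Letting $\ell\to0$ at fixed $N$ shows that (4.8) holds for $Y^N$, with $\ell=0$. All moments of $Y^N$ are bounded, by Proposition 3.2, the bound on $\mathbb P(\tau\le T)$ and $|Y^N|\lesssim\sqrt N$.

Let $d$ be the growth exponent of $F$, and let $F_N$ be a smooth truncation of $F$ at radius $N^{1/(2d+2J)}$. Replacing $F$ by $F_N$ changes every term negligibly. Moreover
$$\int(1+|\theta|)^C|\hat F_N(\theta)|\,d\theta\lesssim N^{1/2}\qquad\text{for every }C.$$
Fourier inversion and (4.8) at order $n+1$ give the claim. ∎

### 4.4 Correlation Functions

Let $f_{N,m}(t)$ be the joint law at time $t$ of $m$ distinct particles chosen at random. It is determined by the law of $\mu^N_t$. The correlation functions are
$$G_{N,m}:=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\bigotimes_{I\in\pi}f_{N,|I|},$$
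where $\pi$ runs over the partitions of $\{1,\dots,m\}$.

We use the following result of Hess-Childs and Rowan [HR23, Sec. 1]. For a fixed bounded force and i.i.d. initial positions with a density, $f_{N,m}(t)$ has a complete expansion in powers of $1/N$ in total variation, with coefficients in $L^1$, and $\|G_{N,m}(t)\|_{TV}=O(N^{1-m})$. Their constants depend on the supremum of the force. We only use the result to identify the coefficients that vanish.

**Theorem 4.5.** *Under the assumptions of Theorem 4.4, there are functions $f^{(k)}_m(t)\in L^1$ such that, for all $m$ and $n$, uniformly in $t\le T$,*
$$\Big\|f_{N,m}(t)-\sum_{k=0}^nN^{-k}f^{(k)}_m(t)\Big\|_{TV}\lesssim N^{-n-1},\qquad\|G_{N,m}(t)\|_{TV}\lesssim N^{1-m}.$$

*Proof.* Let $\ell>0$ and apply (4.7) in case (M), with $t$ in place of $T$. Then
$$\mathbb EU_t=\varepsilon^{-m}\prod_{j<m}(1-j\varepsilon^2)\,\langle f^\ell_{N,m}(t),Pf\rangle,$$
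while $\mathbb EU_0$ is the component of order zero of $\sum_{k\le n}\varepsilon^k\mathbf f^k_0$. Every test function is a finite sum of centred kernels in subsets of its variables. Hence $f^\ell_{N,m}(t)$ has a complete expansion in powers of $\varepsilon$ in total variation. The remainders are uniform in $\ell$, and by Lemma 4.2 the coefficients converge in total variation as $\ell\to0$. The same then holds for $G^\ell_{N,m}(t)$.

For each fixed $\ell>0$, compare this with [HR23]. The coefficients lie in $L^1$, and those of odd powers of $\varepsilon$ vanish. So do the coefficients of $\varepsilon^k$ in $G^\ell_{N,m}$ for $k<2(m-1)$. Now let $\ell\to0$ and use the weak lower semicontinuity of the total variation norm. ∎

## 5 Dependence on the Cut-Off

In this section we describe how $p^\ell_k$ approaches $p_k$. We write it as a sum of Feynman integrals and order their length scales, following Hepp [Hep66].

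**Proposition 5.1.** *For all $k,n\in\mathbb N$ there is $D$, depending only on $k$ and $n$, such that*
$$p^\ell_k=p_k+\sum_{j=1}^n\sum_{r=0}^{D-1}\ell^j(\log\ell)^r\,p_{k,j,r}+O(\ell^n)\qquad\text{as }\ell\to0.$$
*Here the polynomials $p_{k,j,r}$ do not depend on $\ell$, and the error bound holds for each coefficient in $\theta$.*

*Proof.* **Step 1: Reduction to graphs.** By (4.4) and (4.5), each coefficient of $p^\ell_k$ is a finite sum of terms
$$\int_{0<s_1<\dots<s_g<T}\big\langle\Phi_0,\Gamma_{0,s_1}\mathcal O_1\Gamma_{s_1,s_2}\mathcal O_2\cdots\Gamma_{s_{g-1},s_g}\mathcal O_g1\big\rangle\,ds.$$
Here $\Phi_0$ is smooth, $\mathcal O_i$ is an elementary operator at time $s_i$, and $g$ is bounded in terms of $k$. We have absorbed the projections $P$ into the $\mathcal O_i$, which is possible because $\nabla_aP=\prod_{b\ne a}(1-E_b)\nabla_a$.

Put $L:=n+2g+1$. By Lemma 2.2, each one-particle propagator is a finite sum of terms (2.1) and a remainder with a $C^{L+1}$ kernel. We insert this decomposition and split the domain according to the order of all integration times and the fixed times $0,t_1,\dots,t_J,T$.

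Each resulting term is an integral over finitely many points of $\mathbb T^2$, which we regard as the vertices of a graph. The integrand has three kinds of factors:

- *heat edges*, which are heat kernels with at most one derivative;
- *force edges*, which are components of $K_\ell$;
- a $C^L$ function $\Phi$ of all points and times, which collects everything else.

We need two properties of these graphs.

(i) Each integration time carries at most one derivative. If this derivative falls on a heat edge, then that edge starts at this time.

(ii) Removing the at most $g$ force edges that come from the $\mathcal O_i$ leaves a disjoint union of paths. In particular, there are at most $g$ independent cycles, and every cycle contains a force edge.

Both follow from (2.1) and the definition of elementary operators, since a vertex has at most one incoming and one outgoing propagator. By Section 2, $\Phi$ differs from its value at $\ell=0$ by $O(\ell^L)$.

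**Step 2: Scales.** We use the increments between consecutive times as variables. In each gap between fixed times, their sum is prescribed. By a smooth partition of unity we may assume that one increment in each gap is bounded below, and we express it through the others. Heat edges spanning such an increment are smooth. We absorb them and the partition of unity into $\Phi$.

Write the remaining increments as $T\lambda_i^2$ with $\lambda_i\in[0,1]$. This produces Jacobians $2T\lambda_i$. By (1.5), each force edge also has a scale, which is integrated over $[\ell,1]$. We add $\ell$ itself to the list of scales and split the domain according to their order. After relabelling,
$$1\ge\lambda_1\ge\dots\ge\lambda_d,\qquad\lambda_r=\ell,\qquad\lambda_j=u_1u_2\cdots u_j\quad\text{with }u\in[0,1]^d.$$
The ratio of a smaller scale to a larger one is a monomial in $u$. The number $d$ is bounded in terms of $k$ and $n$.

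For a force edge $e$, let $\lambda_e$ be its scale. For a heat edge, let $\lambda_e$ be the largest scale among the increments that it spans. Its duration is then $\lambda_e^2$ times a polynomial in $u$ that is at least $T$. A derivative on this edge produces a factor $\lambda_e^{-1}$. By (i), we can pair it with the Jacobian $\lambda_i\le\lambda_e$ of the first increment of $e$, and no Jacobian is used twice.

So every edge becomes the periodisation of $\lambda_e^{-2}\kappa_e(u,\cdot/\lambda_e)$, where $\kappa_e$ is a smooth function of $u\in[0,1]^d$ with values in the Schwartz space.

**Step 3: The spatial integral.** Choose a minimal spanning forest for the weights $\lambda_e$. On each forest edge $e'$, unfold the periodisation and write the displacement as $\lambda_{e'}\xi_{e'}$ with $\xi_{e'}\in\mathbb R^2$. This edge then contributes $\kappa_{e'}(u,\xi_{e'})\,d\xi_{e'}$.

Any other edge $e$ closes a cycle of forest edges $e'$ with $\lambda_{e'}\le\lambda_e$. By (ii) we have $\lambda_e\ge\ell$. This edge contributes
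$$\ell^{-2}\cdot\Big(\frac\ell{\lambda_e}\Big)^2\sum_{z\in\mathbb Z^2}\kappa_e\Big(u,\sum_{e'}\pm\frac{\lambda_{e'}}{\lambda_e}\xi_{e'}+\frac z{\lambda_e}\Big).$$
Apart from the factor $\ell^{-2}$, this is smooth in $u\in[0,1]^d$, and its derivatives grow at most polynomially in $\xi$. This is clear for $z=0$. For $z\ne0$, each derivative is $O((1+|\xi|)^{C_M}(\lambda_e/|z|)^M)$ for every $M$.

The arguments of $\Phi$ are polynomials in $\lambda$, $\xi$ and the roots of the forest. Integrating over $\xi$ and the roots, we find that our term equals
$$\ell^{-2g'}\int\Psi(u,\lambda)\prod_{j\ne r}d\lambda_j,\qquad g'\le g.$$
The function $\Psi$ has continuous derivatives of all orders in $u$ and up to order $L$ in $\lambda$, and $\|\Psi\|_\infty\lesssim\|\Phi\|_\infty$. In particular, we may replace $\Phi$ by its value at $\ell=0$, at a cost $O(\ell^{L-2g})$.

**Step 4: The scale integral.** For $j>r$ substitute $\lambda_j=\lambda_ru_{r+1}\cdots u_j$ and integrate over $u_{r+1},\dots,u_d$. This preserves the regularity of $\Psi$, and the remaining integral has the form treated in Lemma A.2. Summing over all terms, we obtain
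$$p^\ell_k=\sum_{j\le n}\ell^jq_j(\log\ell)+O(\ell^n).$$
The sum runs over finitely many integers $j$, and the degrees of the polynomials $q_j$ are bounded in terms of $k$ and $n$. Since $p^\ell_k\to p_k$, we must have $q_j=0$ for $j<0$ and $q_0=p_k$. ∎

## 6 The Dean–Kawasaki Equation

In this section we show that (1.4) has the expansion (4.8), and then we extrapolate. Fix $0<a<b<1/2$. Let $\delta=N^{-b}$, and let $\ell$ be a fixed multiple of $N^{-a}$. Then $\rho-\rho_{\det}$ and $\rho-\Pi\rho$ are negligible in every $C^j$. We put $\zeta_t:=\sqrt N(\nu_{t}-\Pi\rho_{t\wedge\sigma})$.

### 6.1 Positivity and Moments

**Lemma 6.1.** *For every $q<\infty$ we have $\big\|\sup_{t\le T}\|\zeta_t\|_\infty\big\|_{L^q(\mathbb P)}\le N^{b+o(1)}$. In particular, $\mathbb P(\sigma\le T)$ is negligible.*

*Proof.* Before time $\sigma$ the function $\nu$ is bounded. Up to a negligible drift,
$$d\zeta=\big[\Delta\zeta-\Pi\nabla\cdot(\nu K_\ell*\zeta+\zeta v)\big]dt-\sqrt2\,\Pi\nabla\cdot(\sqrt\nu\,dW).$$
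By the singular Gronwall lemma it suffices to bound $\zeta_0$ and the stochastic convolution.

Rosenthal's inequality and $N\delta^2\ge1$ give $\|\zeta_0(x)\|_{L^q(\mathbb P)}\lesssim\delta^{-1}$. At a fixed point $(t,x)$, the Burkholder–Davis–Gundy inequality bounds the stochastic convolution by a multiple of
$$\Big(\int_0^T\|\nabla e^{s\Delta}\psi_\delta\|_{L^2}^2\,ds\Big)^{1/2}\lesssim\delta^{-1}.$$
Both fields are trigonometric polynomials whose Hölder norms in $(t,x)$ have polynomially bounded moments. Since $q$ is arbitrary, a union bound over a polynomially fine grid costs only $N^{o(1)}$.

Finally, $\sigma\le T$ forces $\|\zeta_\sigma\|_\infty\gtrsim N^{1/2}$, and $b<1/2$. ∎

The stopped solution is bounded by a fixed power of $N$. So stopping changes all expectations below by negligible amounts, and we no longer mention it.

**Lemma 6.2.** *For every $m$ and every continuous kernel $f$,*
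$$\sup_{t\le T}\mathbb E|\langle f,\zeta_t^{\otimes m}\rangle|\le N^{o(1)}\|f\|_\infty.$$

*Proof.* Let $M_m:=\sup_{t\le T}\|\mathbb E\zeta_t^{\otimes m}\|_{L^1}$, with $M_0=1$ and $M_{-1}=0$. Since $\mathbb E|\langle f,\zeta^{\otimes m}\rangle|^2\le M_{2m}\|f\|_\infty^2$, it suffices to prove $M_m\le N^{o(1)}$.

Up to negligible terms, $\langle\zeta,g\rangle$ has drift $\langle\zeta,\Delta g+B\Pi g\rangle+\frac\varepsilon2\langle\zeta^{\otimes2},S[\Pi g]\rangle$ and quadratic variation $2\langle\rho+\varepsilon\zeta,|\nabla\Pi g|^2\rangle\,dt$.

Let $\|f\|_\infty\le1$ and $f_s:=e^{(t-s)\Delta}(\psi_{\delta/2}^{\otimes m}*f)$. Then $\langle f_t,\zeta_t^{\otimes m}\rangle=\langle f,\zeta_t^{\otimes m}\rangle$ and $\|\nabla^jf_s\|_\infty\lesssim(t-s+\delta^2)^{-j/2}$. Apply Itô's formula to $\langle f_s,\zeta_s^{\otimes m}\rangle$ and take expectations. The initial term is bounded by Lemma A.1(a). The terms with $B$ contain one derivative of $f_s$ and are absorbed by the singular Gronwall lemma. The other terms contain two derivatives. Hence
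$$M_m\lesssim1+(\log N)\big(M_{m-2}+\varepsilon M_{m-1}+\varepsilon M_{m+1}\big).\tag{6.1}$$

Let $\gamma_m:=\limsup_N\log M_m/\log N$. Lemma 6.1 gives $\gamma_m\le bm$. Suppose that $\gamma_m>0$ for some $m$. By (6.1), either $\gamma_{m'}\ge\gamma_m$ for $m'=m-2$, or $\gamma_{m'}\ge\gamma_m+\frac12$ for one of $m'=m\pm1$. In each case
$$\gamma_{m'}>0\qquad\text{and}\qquad\gamma_{m'}-bm'\ge\gamma_m-bm+\min(2b,\tfrac12-b).$$
Iterating this contradicts the bound from Lemma 6.1. ∎

### 6.2 Weak Error of Arbitrary Order

**Proposition 6.3.** *For every $n$, the expansion (4.8) holds with $Y^{N,\ell,\delta}$ in place of $Y^{N,\ell}$.*

*Proof.* We evaluate the functional $U$ of case (F) on $\nu$.

**Step 1: Extension to densities.** By inclusion–exclusion, $\mathcal U_m(f)$ is a linear combination of unrestricted sums, indexed by the partitions of $\{1,\dots,m\}$. In each sum, the variables of a block $I$ are set equal. If $f$ is centred, a singleton is integrated against $\eta=\sqrt N(\mu-\rho)$, and a larger block against $\varepsilon^{|I|-2}(\rho+\varepsilon\eta)$. This defines $\mathcal U_m(f)$ as a polynomial in any measure $\mu$ of unit mass. Lemma 6.2 gives
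$$\mathbb E|\mathcal U_m(f)(\nu_t)|\le N^{o(1)}\|f\|_\infty.\tag{6.2}$$

Let $D$ denote the linear functional derivative. Since $K_\ell(0)=0$, the generator of the particles is
$$\mathcal LU(\mu)=\big\langle\mu,\Delta DU+(K_\ell*\mu)\cdot\nabla DU\big\rangle+\frac1N\int(\nabla_1\cdot\nabla_2D^2U)(x,x)\,\mu(dx).\tag{6.3}$$
This formula also makes sense for every $\mu$.

We claim that (4.6) holds for every $\mu$ of unit mass. After division by $e^\Theta$, the difference of its two sides can be written as $\langle h,\mu^{\otimes d}\rangle$, with $h$ symmetric and continuous and $d\le N$. It vanishes on empirical measures of $N$ points. For fixed $x_1,\dots,x_d$, the homogeneous polynomial
$$y\mapsto\Big\langle h,\Big(\sum_{i=1}^dy_i\delta_{x_i}\Big)^{\otimes d}\Big\rangle$$
therefore vanishes on the lattice $\{y\in N^{-1}\mathbb N_0^d:\sum_iy_i=1\}$. This lattice determines polynomials of degree at most $N$ on the simplex. So the polynomial is zero, and so is its coefficient $d!\,h(x_1,\dots,x_d)$ of $y_1\cdots y_d$. This proves the claim.

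**Step 2: Removing $\Pi$.** The generator of (1.4) is (6.3) with $\nabla\Pi DU$ in place of $\nabla DU$, and $(\Pi\otimes\Pi)D^2U$ in place of $D^2U$.

We suppress a fixed power of $1+|\theta|$ in all remaining bounds. By Lemma 4.2, the $C^j$ norms of $DU$ and $D^2U$ are $O(N^C\ell^{-j})$, with $C$ independent of $j$. Removing $\Pi$ therefore costs $O(N^C\ell^{-2}(\delta/\ell)^j)$ for every $j$. This is negligible because $a<b$. For the same reason, $U_0(\Pi\mu^N_0)-U_0(\mu^N_0)$ is negligible.

**Step 3: Conclusion.** The kernels $\mathbf f^k$ are uniformly bounded in $C^1$, so $\|\mathbf r\|_\infty\lesssim1+\|K_\ell\|_\infty\lesssim\varepsilon^{-1}$. Itô's formula, (4.6) and (6.2) now give
$$\big|\mathbb Ee^{i\theta\cdot Y^{N,\ell,\delta}}-\mathbb EU_0(\mu^N_0)\big|\lesssim\varepsilon^{n-1}(1+|\theta|)^{C_n}.$$
Apply this with $n+2$ in place of $n$, and use Proposition 4.3. ∎

**Theorem 6.4.** *Under the assumptions of Theorem 4.4, let $0<a<b<1/2$, $\ell=N^{-a}$ and $\delta=N^{-b}$. For every $n$ there are integers $M$ and $D$, depending only on $n$ and $a$, with the following property. Define $c_0,\dots,c_{MD}$ by*
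$$\sum_ic_iz^i=\prod_{j=1}^M\Big(\frac{z-2^j}{1-2^j}\Big)^D.$$
*Then for every $F\in\mathcal F$,*
$$\Big|\mathbb EF(Y^N)-\sum_ic_i\,\mathbb EF(Y^{N,2^i\ell,\delta})\Big|\lesssim N^{-n}.$$
*Outside an event of negligible probability, each of these solutions of (1.4) is positive and is not stopped on $[0,T]$.*

*Proof.* Choose $M$ with $aM\ge n+1$. Choose $D$ so that Proposition 5.1 holds at order $M$ for all $k\le2n+1$.

The polynomial defining the weights equals $1$ at $z=1$ and has a zero of order $D$ at each $z=2^j$ with $1\le j\le M$. Hence $\sum_ic_i=1$, and
$$\sum_ic_i(2^i\ell)^j\big(\log(2^i\ell)\big)^r=0\qquad\text{for }1\le j\le M,\quad0\le r<D.$$
It follows that $\sum_ic_i\,p_k^{2^i\ell}=p_k+O(N^{-n-1})$ for all $k\le2n+1$.

The quadratic form $\Sigma^{2^i\ell}-\Sigma^0$ is negligible. Proposition 6.3 and the expansion (4.8) for $Y^N$ therefore give
$$\Big|\mathbb Ee^{i\theta\cdot Y^N}-\sum_ic_i\,\mathbb Ee^{i\theta\cdot Y^{N,2^i\ell,\delta}}\Big|\lesssim N^{-n-1}(1+|\theta|)^C.$$
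By Lemma 6.2, all moments of $Y^{N,2^i\ell,\delta}$ are at most $N^{o(1)}$. We can thus pass to $F\in\mathcal F$ as in the proof of Theorem 4.4, losing a factor $N^{1/2}$. The last assertion is Lemma 6.1. ∎

## A Toolbox

### A.1 Moments of Centred Statistics

Let $x_1,\dots,x_N$ be independent with a bounded density $\rho$, and let $\eta=\sqrt N(\mu_x-\rho)$. Part (b) below combines decoupling with a counting argument in the style of Jabin and Wang [JW18]. Compare also [DGR26b].

**Lemma A.1.** *(a) For even $q$ and centred $f$ we have $\|\mathcal U_m(f)\|_{L^q(\rho^{\otimes N})}\lesssim\|f\|_{L^q}$. For continuous $f$ we have $|\mathbb E\langle f,\eta^{\otimes m}\rangle|\lesssim\|f\|_\infty$.*

*(b) Let $f(x,y)$ be symmetric and centred, with $\sup_y\int|f(x,y)|^d\rho(x)\,dx\le r^2\Lambda^dd!$ for all integers $d\ge2$. Then there is a universal $C$ such that, for even $k\le N$,*
$$\mathbb E\Big|\frac1N\sum_{i\ne j}f(x_i,x_j)\Big|^k\le\big(C\Lambda(r+\sqrt{k/N})\big)^kk!.$$

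*Proof.* (a) Expand the $q$-th power. A term vanishes if some index occurs exactly once. There are $O(N^{mq/2})$ other terms, and Hölder's inequality bounds each of them. The second claim follows in the same way from $\eta=\varepsilon\sum_i(\delta_{x_i}-\rho)$.

(b) The sum over $i\ne j$ is four times the average of $\sum_{i\in I,\,j\notin I}$ over all subsets $I$ of $\{1,\dots,N\}$. By Jensen's inequality we may fix $I$. Expand the $k$-th power over sequences $(i_l)$ in $I$ and $(j_l)$ outside $I$. Again, no index may occur exactly once. The number of admissible sequences $(j_l)$ is at most
$$\sum_{n\le k/2}\binom Nnn^k\le(CNk)^{k/2}.$$

Fix such a sequence and integrate over $(x_i)_{i\in I}$ with Hölder's inequality. A sequence $(i_l)$ that takes $n$ values with multiplicities $d_i$ contributes at most $r^{2n}\Lambda^k\prod_id_i!$. There are $k!/\prod_id_i!$ sequences with given values and multiplicities. With $\bar r:=r+\sqrt{k/N}$, the sum over $(i_l)$ is therefore at most
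$$k!\,(2\Lambda)^k\sum_{n\le k/2}\frac{(N\bar r^2)^n}{n!}\le k!\,(2e\Lambda)^k\Big(\frac{N\bar r^2}k\Big)^{k/2},$$
where we used $N\bar r^2\ge k$. Multiplying the two bounds and the prefactor $(4/N)^k$ gives the claim. ∎

### A.2 Integrals over Ordered Scales

**Lemma A.2.** *Let $\Psi(u,\lambda)$ on $[0,1]^r\times[0,1]^r$ have continuous derivatives $\partial_u^\alpha\partial_\lambda^\beta$ for all $\alpha$ and all $|\beta|\le L$. Substitute $u_j=\lambda_j/\lambda_{j-1}$, with $\lambda_0=1$. Then there are polynomials $q_j$ of degree less than $r$ such that, as $\ell\to0$,*
$$\int_{1\ge\lambda_1\ge\dots\ge\lambda_r=\ell}\Psi(u,\lambda)\prod_{j<r}\frac{d\lambda_j}{\lambda_j}=\sum_{j=0}^{L-1}\ell^jq_j(\log\ell)+O\big(\ell^L|\log\ell|^{2r}\big).$$

*Proof.* Taylor expand successively in $\lambda_r,\dots,\lambda_1$, keeping the terms of total degree less than $L$. A remainder created at $\lambda_j$ is a monomial of degree $L$ in $\lambda_j,\dots,\lambda_r$, times a function of $(u,\lambda_1,\dots,\lambda_j)$ that is smooth in $u$. Now substitute $\lambda_i=u_1\cdots u_i$. For some $j\in\{0,\dots,r\}$, each term becomes $(u_1\cdots u_j)^L$ times a function with bounded derivatives of all orders in $u_{j+1},\dots,u_r$.

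Taylor expand to order $L$ in each of these last variables. We obtain a finite sum of terms
$$R\big((u_i)_{i\in I}\big)\prod_{i\notin I}u_i^{n_i},\qquad0\le n_i<L,\qquad|R|\lesssim w^L,\quad\text{where }w:=\prod_{i\in I}u_i.$$
The integral in the statement is a multiplicative convolution in $u_1,\dots,u_r$, evaluated at $\ell$. If $I=\{1,\dots,r\}$, the term contributes $O(\ell^L|\log\ell|^{r-1})$. Otherwise it contributes
$$\int_{w\ge\ell}R\;h(\ell/w)\prod_{i\in I}\frac{du_i}{u_i},$$
where $h$ is the multiplicative convolution of the monomials. Thus $h(y)$ is a linear combination of functions $y^j(\log y)^i$ with $0\le j<L$ and $i<r$.

Since $j<L$, the integral still converges if we drop the constraint $w\ge\ell$, and this changes it by $O(\ell^L|\log\ell|^{2r})$. The unconstrained integral has the required form. ∎
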